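\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\SM}{\setminus}
\newcommand{\E}{\varnothing}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Large subalgebras of crossed products of $C (X, D)$]{A short proof
 of largeness for orbit breaking subalgebras
 of crossed products of $C (X, D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


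\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of
Archey, Buck, and Phillips that orbit breaking subalgebras of
$C^* \bigl( \Z, \, C (X, D), \, \af \bigr)$ are centrally large
and of crossed product type
when $D$ is simple and unital,
$\af$ lies over a minimal homeomorphism,
and the action is pseudoperiodically generated.
The proof rests on one algebraic identity, used twice.
It needs neither the commutative case
nor the general theory of large subalgebras,
and it removes the assumption that $D$ has a tracial state.
It also yields a necessary and sufficient condition for largeness.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Putnam (\cite{Pt}) studied the crossed product by a minimal
homeomorphism $h$ of the Cantor set
through a subalgebra in which one orbit has been cut in two.
Phillips (\cite{PhLg}) isolated the useful features of this inclusion
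in the notion of a large subalgebra.
For a minimal homeomorphism of any infinite compact metric space~$X$,
he showed that cutting along a closed set $Y$ which meets each orbit
at most once produces a large subalgebra
(Theorem~7.10 of~\cite{PhLg}).
Archey and Phillips (\cite{ArPh}) then introduced central largeness,
which lets stable rank one pass to the containing algebra.

Archey, Buck, and Phillips (\cite{ABP}) extended this construction
to automorphisms $\af$ of $C (X, D)$ which lie over~$h$,
for $D$ simple and unital.
Their main result is Theorem~2.9 of~\cite{ABP}:
if $D$ has a tracial state
and the action is pseudoperiodically generated,
then the $Y$-orbit breaking subalgebra is large of crossed product type.
By Corollaries 2.10 and~2.11 there,
it is also stably large and centrally large.
This is the basis of their results on ${\mathcal{Z}}$-stability,
stable rank one, and real rank zero;
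see~\cite{ABMPS} for recent applications of large subalgebras
to these crossed products.

The proof in~\cite{ABP} has many ingredients.
It describes the subalgebra by Fourier coefficients,
gets simplicity from~\cite{AS} and finiteness from an invariant trace,
and uses Kirchberg's Slice Lemma
and a chain of Cuntz comparisons in $C (X, D)$
to reduce to scalar functions.
It then appeals to the commutative case
(Lemma~7.7 and the proof of Theorem~7.10 of~\cite{PhLg})
and to a criterion for finite algebras
(Proposition~4.11 of~\cite{PhLg}).
The corollaries need further theorems from \cite{PhLg} and~\cite{ArPh}.
The closest later work we know of is that of
Fang, Phillips, and Yang (\cite{FPY}),
who put this route in an abstract form
and apply it to $C (X)$-algebras.
Their general theorem (Theorem~3.10 of~\cite{FPY})
still requires finiteness,
and has the reduction to scalar functions as a hypothesis.

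In this paper we prove all three conclusions directly,
with no assumption on traces.
Let $u$ be the standard unitary and let $b \in C (X, D)$ be positive.
If $g \in C (X)_{+}$ is supported close enough to a compact set $K$
which meets each orbit at most once,
then for a finite sum $v = \sum_n w_n g^{1/2} u^n$
with $w_n \in C (X, D)$ we have
\[
v b v^* = g \sum_n w_n \af^n (b) w_n^*.
\]
So $g$ is Cuntz subequivalent to~$b$
as soon as the sum on the right is invertible on~$K$.
When $K$ is a point, this reduces $b$ to a scalar function,
and all the comparison needed takes place in a single copy of~$D$.
When $K$ is a translate of~$Y$ and $b$ is scalar,
it replaces the commutative theory.
A single orbit which misses~$Y$ gives the norm condition
in the definition of largeness,
and this is why finiteness is not needed.

Several ideas come from the earlier proofs.
Spreading a neighborhood of~$Y$ over disjoint translates
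is the idea of Lemma~7.7 of~\cite{PhLg}.
Assembling $1_D$ from repeated visits of an orbit to an open set
is the idea of Lemma~2.7 of~\cite{ABP}.
Regular representations are used for the norm condition
in Lemma~2.15 of~\cite{ABP}, for purely infinite~$D$.
Slowly varying cutoff functions are a standard source
of approximate commutation;
compare Section~4 of~\cite{ArPh}.
Our contribution is to obtain both comparison arguments
from the identity above,
and to do without the remaining machinery.

Section~\ref{Sec_Prelim} has the definitions and two standard lemmas,
with proofs.
Section~\ref{Sec_Large} proves the main result,
Theorem~\ref{T_Main}.
Section~\ref{Sec_Conv}, which is not needed for that proof,
shows that the invertibility condition we use is also necessary.
Section~\ref{Sec_Qs} asks two questions about this condition.
Results in papers on the arXiv are cited by their numbers there.

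\begin{ntn}\label{N_Cuntz}
For a C*-algebra $R$ and $a, b \in R_{+}$,
the relation $a \precsim_R b$ means that $a$ is a norm limit of
elements $v b v^*$ with $v \in R$.
\end{ntn}

This relation is transitive and is preserved by homomorphisms.
Apart from basic properties of crossed products,
we quote only the following elementary facts.
The first three are in Section~2 of~\cite{KR}
(see also Lemma~1.4 of~\cite{PhLg}),
and the last is Corollary~1.14 of~\cite{PhLg}.
The elements $a, b, a_j, b_j, d$ are in~$R_{+}$.
\begin{itemize}
\item[(C1)]
If $a \leq b$, then $a \precsim_R b$.
\item[(C2)]
If $\| a - b \| < \ep$, then $(a - \ep)_{+} \precsim_R b$.
\item[(C3)]
If $a_j \precsim_R b_j$ for $j = 1, 2, \ldots, k$
and the $b_j$ are pairwise orthogonal,
then $\sum_j a_j \precsim_R \sum_j b_j$.
\item[(C4)]
If $R$ is simple and unital and $d \neq 0$,
then there are $k \in \N$ and $s_1, s_2, \ldots, s_k \in R$
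with $\sum_j s_j d s_j^* = 1$.
\end{itemize}

\section{Preliminaries on crossed products of $C (X, D)$}\label{Sec_Prelim}

We begin with the properties to be proved.
They are Definitions 4.1, 4.9, and~5.1 of~\cite{PhLg}
and Definition~3.1 of~\cite{ArPh}.

\begin{dfn}\label{D_Large}
Let $A$ be an infinite dimensional simple unital C*-algebra,
and let $B \subset A$ be a unital subalgebra.
Then $B$ is {\emph{large}} in~$A$ if,
given $a_1, a_2, \ldots, a_m \in A$, $\ep > 0$,
$b_1 \in A_{+}$ with $\| b_1 \| = 1$, and $b_2 \in B_{+} \SM \{ 0 \}$,
one can find $c_1, c_2, \ldots, c_m \in A$ and $g \in B$ satisfying:
\begin{enumerate}
\item\label{Lg_1}
$0 \leq g \leq 1$.
\item\label{Lg_2}
$\| c_j - a_j \| < \ep$ for all~$j$.
\item\label{Lg_3}
$(1 - g) c_j \in B$ for all~$j$.
\item\label{Lg_4}
$g \precsim_A b_1$ and $g \precsim_B b_2$.
\item\label{Lg_5}
$\| (1 - g) b_1 (1 - g) \| > 1 - \ep$.
\end{enumerate}
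It is {\emph{centrally large}} if one can also arrange:
\begin{enumerate}
\setcounter{enumi}{5}
\item\label{Lg_6}
$\| g a_j - a_j g \| < \ep$ for all~$j$.
\end{enumerate}
It is {\emph{large of crossed product type}}
if $g$ in (\ref{Lg_1})--(\ref{Lg_5}) can always be taken from
a fixed unital subalgebra $C \subset B$,
such that $A$ is generated by $C$
and a set of unitaries $u$ with $u C u^* = C$.
It is {\emph{stably large}} if $M_k (B)$ is large in $M_k (A)$
for all $k \in \N$.
\end{dfn}

Definition~4.9 of~\cite{PhLg} is worded for separable~$A$.
As in~\cite{ABP}, we neither assume nor use separability.

\begin{dfn}[Definitions 1.2, 1.8, and~1.15 of~\cite{ABP}]\label{D_Over}
Let $h$ be a homeomorphism of a compact space~$X$,
and let $D$ be a unital C*-algebra.
An automorphism $\af$ of $C (X, D)$ {\emph{lies over}}~$h$
if there are $\af_{n, x} \in \Aut (D)$ such that
\[
\af^n (c) (x) = \af_{n, x} \bigl( c (h^{-n} (x)) \bigr)
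\]
for $n \in \Z$, $x \in X$, and $c \in C (X, D)$.
Its action is {\emph{pseudoperiodically generated}}
if for each $a \in D_{+} \SM \{ 0 \}$
some $d \in D_{+} \SM \{ 0 \}$ satisfies
$d \precsim_D \af_{n, x} (a)$ for all $n \in \Z$ and $x \in X$.
\end{dfn}

Call a compact set $K \subset X$ {\emph{wandering}}
if $h^n (K) \cap K = \E$ for all $n \in \Z \SM \{ 0 \}$.

\begin{cnv}\label{Cnv}
From now on, $X$ is an infinite compact metric space,
$h \colon X \to X$ is a minimal homeomorphism,
$Y \subset X$ is a compact wandering set,
$D$ is a simple unital C*-algebra,
and $\af \in \Aut (C (X, D))$ lies over~$h$.
Set
\[
C = C (X, D)
\andeqn
A = C^* \bigl( \Z, \, C (X, D), \, \af \bigr).
\]
Let $u \in A$ be the standard unitary, so that $u c u^* = \af (c)$,
and let $E \colon A \to C$ be the standard conditional expectation,
which is faithful.
We regard $C (X)$ as a central subalgebra of~$C$;
thus $u f u^* = f \circ h^{-1}$ for $f \in C (X)$.
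The {\emph{$Y$-orbit breaking subalgebra}} is
\[
B = C^* \bigl( \Z, \, C (X, D), \, \af \bigr)_Y
  = C^* \bigl( C, \, C_0 (X \SM Y, \, D) u \bigr) \subset A.
\]
\end{cnv}

Requiring $X$ to be infinite loses nothing.
It is automatic when $Y \neq \E$,
as in the definition of $B$ in~\cite{ABP},
and $A$ is not simple when $X$ is finite.

By minimality, every forward orbit and every backward orbit is dense.
Hence $X$ has no isolated points, and each point is a wandering set.
Also, $Y$ has empty interior,
since every nonempty open set meets one of its forward translates.
By the Baire Category Theorem, we can fix a point
\begin{equation}\label{Eq_z}
z \in X \SM \bigcup_{n \in \Z} h^n (Y).
\end{equation}

If $K$ is wandering and $N \in \N$,
then by compactness every small enough open set $W \supset K$
satisfies $W \cap h^n (W) = \E$ for $0 < | n | \leq N$.
For $f \in C (X)$ vanishing outside such a set~$W$, we get
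\begin{equation}\label{Eq_Cross}
f u^n f = f \cdot (f \circ h^{-n}) u^n = 0
\qquad {\mbox{for $0 < | n | \leq N$.}}
\end{equation}

\begin{ntn}\label{N_Reg}
Represent $D$ faithfully and unitally on a Hilbert space~$H$.
For $x \in X$, let $\pi_x$ be the regular representation of $A$
on $l^2 (\Z, H)$, determined by
\[
(\pi_x (c) \xi) (n) = \af^{-n} (c) (x) \, \xi (n)
\andeqn
(\pi_x (u) \xi) (n) = \xi (n - 1)
\]
for $c \in C$.
In particular,
$(\pi_x (f) \xi) (n) = f (h^n (x)) \xi (n)$ for $f \in C (X)$.
\end{ntn}

The next lemma supplies all the elements of $B$ that we need.
Its proof is the factorization from Proposition~7.5 of~\cite{PhLg}.

\begin{lem}\label{L_InB}
Set $Y_0 = \E$, and for $n > 0$ set
$Y_n = \bigcup_{j = 0}^{n - 1} h^j (Y)$
and $Y_{-n} = \bigcup_{j = 1}^{n} h^{-j} (Y)$.
If $n \in \Z$ and $f \in C (X)_{+}$ vanishes on~$Y_n$,
then $f u^n \in B$.
\end{lem}

\begin{proof}
There is nothing to prove if $n = 0$.
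If $n > 0$, set $r = f^{1/n}$.
Then $r, \, r \circ h, \, \ldots, \, r \circ h^{n - 1}$ vanish on~$Y$, and
\[
f u^n = (r u) \bigl( (r \circ h) u \bigr) \cdots
  \bigl( (r \circ h^{n - 1}) u \bigr) \in B.
\]
If $n < 0$, then $f \circ h^n$ vanishes on $h^{-n} (Y_n) = Y_{-n}$,
so $(f u^n)^* = (f \circ h^n) u^{-n} \in B$.
\end{proof}

Next comes the usual cutting down argument,
as in Lemmas 7.8 and~7.9 of~\cite{PhLg}.
Since we approximate in~$A$, we need no information about the subalgebra.

\begin{lem}\label{L_Cut}
Let $R$ be $A$ or~$B$, and let $a \in R_{+} \SM \{ 0 \}$.
Then there is $b \in C_{+} \SM \{ 0 \}$ with $b \precsim_R a$.
Moreover, $A$ is simple and infinite dimensional.
\end{lem}

\begin{proof}
Since $E$ is faithful, we may assume $\| E (a) \| = 1$.
Choose $x \in X$ with $\| E (a) (x) \| = 1$,
and a finite sum $a' = \sum_{| n | \leq N} c_n u^n$, with $c_n \in C$,
such that $\| a - a' \| < \frac{1}{4}$.
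Choose $f \in C (X)$ satisfying $0 \leq f \leq 1$, $f (x) = 1$,
and~(\ref{Eq_Cross}).
Then $f a' f = f E (a') f$,
so $\| f E (a) f - f a f \| < \frac{1}{2}$.
The element $b = \bigl( f E (a) f - \frac{1}{2} \bigr)_{+}$
is nonzero at~$x$,
and $b \precsim_R f a f \precsim_R a$ by~(C2).

It follows that a nonzero closed ideal of~$A$ meets $C$
in a nonzero $\af$-invariant ideal.
As $D$ is simple, this ideal is $C_0 (U, D)$
for a nonempty invariant open set~$U$, and $U = X$ by minimality.
So $A$ is simple.
It is infinite dimensional because it contains $C (X)$.
\end{proof}

\section{Largeness of the orbit breaking subalgebra}\label{Sec_Large}

\begin{ntn}\label{N_Small}
For $K \subset X$ compact and $b \in C_{+}$,
write $K \prec b$ if there is an open set $W \supset K$
such that $g \precsim_B b$
for every $g \in C (X)_{+}$ which vanishes outside~$W$.
\end{ntn}

Here is the lemma which we use twice.

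\begin{lem}\label{L_Key}
Adopt Convention~\ref{Cnv}.
Let $K \subset X$ be a compact wandering set,
and let $F \subset \Z$ be a finite set
such that $K \cap Y_n = \E$ for all $n \in F$.
Let $b \in C_{+}$, let $w_n \in C$ for $n \in F$, and set
\[
t = \sum_{n \in F} w_n \af^n (b) w_n^*.
\]
If $t (x)$ is invertible for all $x \in K$, then $K \prec b$.
\end{lem}

\begin{proof}
By compactness, there are $\dt > 0$ and an open set $W \supset K$
such that $t (x) \geq \dt$ for all $x \in W$.
Shrink $W$ so that $W \cap Y_n = \E$ for $n \in F$
and $W \cap h^{m - n} (W) = \E$ for distinct $m, n \in F$.
Let $g \in C (X)_{+}$ vanish outside~$W$.
By Lemma~\ref{L_InB}, the element
$v = \sum_{n \in F} w_n g^{1/2} u^n$ is in~$B$.
Using~(\ref{Eq_Cross}) to discard the terms with $m \neq n$, we get
\[
v b v^*
 = \sum_{m, n \in F}
     w_m \af^m (b) \bigl( g^{1/2} u^{m - n} g^{1/2} \bigr) w_n^*
 = g t
 \geq \dt g.
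\]
So $g \precsim_B b$ by~(C1).
\end{proof}

The first application, with $K$ a point, gives Lemma~2.7 of~\cite{ABP}.

\begin{lem}\label{L_Scalar}
Adopt Convention~\ref{Cnv},
and assume that the action is pseudoperiodically generated.
For every $b \in C_{+} \SM \{ 0 \}$
there is $f \in C (X)_{+} \SM \{ 0 \}$ with $f \precsim_B b$.
\end{lem}

\begin{proof}
Choose $x_0 \in X$ and $\ep > 0$ such that $a = (b (x_0) - \ep)_{+}$
is nonzero.
By~(C2), we have $a \precsim_D b (x)$
for all $x$ in some neighborhood $U$ of~$x_0$.
Choose $d$ for~$a$ as in Definition~\ref{D_Over},
and use~(C4) to write $1_D = \sum_{j = 1}^k s_j d s_j^*$.
With $z$ as in~(\ref{Eq_z}),
choose distinct $n_1, n_2, \ldots, n_k \in \Z$
such that $h^{-n_j} (z) \in U$ for all~$j$.
Then
\[
s_j d s_j^*
 \precsim_D d
 \precsim_D \af_{n_j, z} (a)
 \precsim_D \af_{n_j, z} \bigl( b (h^{-n_j} (z)) \bigr)
 = \af^{n_j} (b) (z).
\]
So there is $w_{n_j} \in D$ with
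$\| w_{n_j} \af^{n_j} (b) (z) w_{n_j}^* - s_j d s_j^* \| < \frac{1}{k}$.
The sum $\sum_{j = 1}^k w_{n_j} \af^{n_j} (b) (z) w_{n_j}^*$
is at distance less than~$1$ from~$1_D$, and hence is invertible.
Regard the $w_{n_j}$ as constant functions.
Since $z$ is in none of the sets~$Y_n$,
Lemma~\ref{L_Key} gives $\{ z \} \prec b$.
Take $f$ to be a nonzero positive function
supported close enough to~$z$.
\end{proof}

In the second application, $K$ is a translate of~$Y$.

\begin{prp}\label{P_Small}
Adopt Convention~\ref{Cnv},
and assume that the action is pseudoperiodically generated.
For every $b \in C_{+} \SM \{ 0 \}$ and $M \in \N$, we have
$\bigcup_{| l | \leq M} h^l (Y) \prec b$.
\end{prp}

\begin{proof}
Choose $f$ as in Lemma~\ref{L_Scalar}.
Since $X$ has no isolated points,
there are pairwise orthogonal nonzero functions $f_l \in C (X)_{+}$,
for $| l | \leq M$, with $\sum_l f_l \leq f$.

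Fix~$l$.
If $l < 0$, set $F = \{ 0, 1, \ldots, L \}$,
and if $l \geq 0$, set $F = \{ 0, -1, \ldots, -L \}$.
In both cases $h^l (Y) \cap Y_n = \E$ for all $n \in F$,
because $Y$ is wandering.
All half orbits are dense and $X$ is compact,
so for large $L$ the function
$\sum_{n \in F} \af^n (f_l) = \sum_{n \in F} f_l \circ h^{-n}$
is strictly positive on~$X$.
Lemma~\ref{L_Key}, with all $w_n = 1$, gives $h^l (Y) \prec f_l$.

Let $W_l \supset h^l (Y)$ be open sets as in Notation~\ref{N_Small}
for these relations.
After shrinking them, we may assume they are disjoint.
If $g \in C (X)_{+}$ vanishes outside $\bigcup_l W_l$,
then $g$ vanishes on the boundary of each~$W_l$,
so $g_l = \chi_{W_l} g$ is continuous.
Now (C3) and~(C1) give
$g = \sum_l g_l \precsim_B \sum_l f_l \precsim_B f \precsim_B b$.
\end{proof}

We now prove Theorem~2.9 and Corollary~2.11 of~\cite{ABP},
without the tracial state.

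\begin{thm}\label{T_Main}
Let $h$ be a minimal homeomorphism of an infinite compact metric space~$X$,
and let $Y \subset X$ be a compact set which is disjoint from $h^n (Y)$
for every $n \neq 0$.
Let $D$ be any simple unital C*-algebra.
Suppose that $\af \in \Aut (C (X, D))$ lies over~$h$
and that its action is pseudoperiodically generated.
Then $C^* \bigl( \Z, \, C (X, D), \, \af \bigr)_Y$
is both large of crossed product type and centrally large
in $C^* \bigl( \Z, \, C (X, D), \, \af \bigr)$.
\end{thm}

\begin{proof}
The algebra $A$ is simple and infinite dimensional by Lemma~\ref{L_Cut}.
It is generated by $C$ and~$u$, and $u C u^* = C$.
So, given $a_1, a_2, \ldots, a_m$, $\ep$, $b_1$, and~$b_2$
as in Definition~\ref{D_Large},
it is enough to obtain (\ref{Lg_1})--(\ref{Lg_6}) with $g \in C (X)$.

Choose $N \in \N$ and $c_j = \sum_{| n | \leq N} c_{j, n} u^n$,
with $c_{j, n} \in C$,
such that $\| c_j - a_j \| < \frac{\ep}{3}$ for all~$j$.
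This gives~(\ref{Lg_2}).
Choose $L \in \N$ such that
$\frac{N}{L} \sum_n \| c_{j, n} \| < \frac{\ep}{3}$ for all~$j$,
and set $M = N + L$.

Apply Lemma~\ref{L_Cut} to $b_1$ in~$A$ and to $b_2$ in~$B$,
and apply Proposition~\ref{P_Small} to the two resulting elements of~$C$.
Intersecting the two neighborhoods,
we get an open set $W \supset \bigcup_{| l | \leq M} h^l (Y)$
such that (\ref{Lg_4}) holds for every $g \in C (X)_{+}$
which vanishes outside~$W$.

Since $A$ is simple, $\pi_z$ is faithful.
So there is a finitely supported unit vector $\xi \in l^2 (\Z, H)$
with $\langle \pi_z (b_1) \xi, \xi \rangle > 1 - \ep$.
By~(\ref{Eq_z}), the finite set $\{ h^n (z) \colon \xi (n) \neq 0 \}$
misses every translate of~$Y$,
so we may remove it from~$W$.
Then every $g \in C (X)_{+}$ which vanishes outside~$W$
satisfies $\pi_z (g) \xi = 0$, and therefore
\[
\| (1 - g) b_1 (1 - g) \|
 \geq \langle \pi_z (b_1) \xi, \xi \rangle > 1 - \ep.
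\]
This is~(\ref{Lg_5}).

It remains to choose~$g$.
Take a continuous function $r \colon X \to [0, 1]$ which is $1$ on~$Y$
and vanishes outside the open set $\bigcap_{| l | \leq M} h^{-l} (W)$.
Define
\[
\ld_l = \min \left( 1, \, \frac{(M - | l |)_{+}}{L} \right)
\andeqn
g = \max_{l \in \Z} \, \ld_l \cdot (r \circ h^{-l}).
\]
Only terms with $| l | < M$ contribute.
So $g$ is continuous, $0 \leq g \leq 1$, and $g$ vanishes outside~$W$.
Thus (\ref{Lg_1}), (\ref{Lg_4}), and~(\ref{Lg_5}) hold.
For $| l | \leq N$ we have $\ld_l = 1$, so $g = 1$ on $h^l (Y)$.
Hence $1 - g$ vanishes on $Y_n$ for $| n | \leq N$,
and Lemma~\ref{L_InB} gives
$(1 - g) c_j = \sum_n c_{j, n} (1 - g) u^n \in B$, which is~(\ref{Lg_3}).
Finally, $| \ld_l - \ld_{l - n} | \leq | n | / L$ for all $l$ and~$n$,
so
\[
\| g u^n - u^n g \| = \| g - g \circ h^{-n} \| \leq \frac{| n |}{L}.
\]
Since $g$ commutes with~$C$, we get
\[
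\| g a_j - a_j g \|
 \leq 2 \| a_j - c_j \| + \frac{N}{L} \sum_{| n | \leq N} \| c_{j, n} \|
 < \ep,
\]
which is~(\ref{Lg_6}).
\end{proof}

Corollary~2.10 of~\cite{ABP} follows by changing the fiber.

\begin{cor}\label{C_Stable}
Under the hypotheses of Theorem~\ref{T_Main},
$M_k (B)$ is centrally large in $M_k (A)$ for all $k \in \N$.
In particular, $B$ is stably large in~$A$.
\end{cor}

\begin{proof}
The inclusion $M_k (B) \subset M_k (A)$ is the one in Convention~\ref{Cnv}
for $M_k (D)$ and $\id_{M_k} \otimes \af$.
A nonzero element $a \in M_k (D)_{+}$
has a nonzero diagonal entry~$a_{i, i}$.
If $d \precsim_D \af_{n, x} (a_{i, i})$, then
$e_{i, i} \otimes d \precsim_{M_k (D)} (\id_{M_k} \otimes \af_{n, x}) (a)$.
So this action is also pseudoperiodically generated,
and Theorem~\ref{T_Main} applies.
\end{proof}

If $D$ is purely infinite and simple,
we can take $d = 1_D$ in Definition~\ref{D_Over}.
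So Theorem~\ref{T_Main} also contains Proposition~2.16 of~\cite{ABP},
which has a separate proof there.

\section{A necessary and sufficient condition for largeness}\label{Sec_Conv}

Pseudoperiodicity entered the proof of Theorem~\ref{T_Main} only once,
to produce the invertible sum in Lemma~\ref{L_Scalar}.
The existence of such sums turns out to be equivalent to largeness.

\begin{prp}\label{P_Conv}
Adopt Convention~\ref{Cnv}, and assume $Y \neq \E$.
The following are equivalent:
\begin{enumerate}
\item\label{Cv_Inv}
For every $b \in C_{+} \SM \{ 0 \}$ there are $x \in X$,
a finite set $F \subset \Z$, and $w_n \in D$ for $n \in F$,
such that $\sum_{n \in F} w_n \af^n (b) (x) w_n^*$ is invertible.
\item\label{Cv_Cent}
$B$ is large of crossed product type and centrally large in~$A$.
\item\label{Cv_Lg}
$B$ is large in~$A$.
\end{enumerate}
\end{prp}

\begin{proof}
Assume~(\ref{Cv_Inv}).
For fixed~$b$, the set of points $x$ which admit such $F$ and~$w_n$
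is nonempty and open.
It is invariant under $h$ and~$h^{-1}$, because
$\af^{n + 1} (b) (h (x)) = \af_{1, h (x)} \bigl( \af^n (b) (x) \bigr)$.
By minimality it contains~$z$.
So Lemma~\ref{L_Key} gives the conclusion of Lemma~\ref{L_Scalar},
and the proofs of Proposition~\ref{P_Small} and Theorem~\ref{T_Main}
give~(\ref{Cv_Cent}).
Clearly (\ref{Cv_Cent}) implies~(\ref{Cv_Lg}).

Assume~(\ref{Cv_Lg}), and fix $y \in Y$.
Define a linear contraction $\Phi \colon A \to D$
by $\Phi (a) = E (a u^*) (y)$.
Then $\Phi (a)$ is the $(0, -1)$ matrix entry of $\pi_y (a)$.
The images under $\pi_y$ of the generators of~$B$
commute with the projection onto $l^2 (\Z_{\geq 0}, H)$,
since functions in $C_0 (X \SM Y, \, D)$ vanish at~$y$.
Therefore $\Phi$ vanishes on~$B$.

Let $b \in C_{+} \SM \{ 0 \}$.
Apply Definition~\ref{D_Large}
with $m = 1$, $a_1 = u$, $\ep = 1$, $b_1 = 1$, and $b_2 = b$,
obtaining $c_1$ and~$g$.
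Since $(1 - g) c_1 \in B$, we have
\[
\| 1 - E (g) (y) \|
 = \| \Phi ((1 - g) u) \|
 = \| \Phi ((1 - g) (u - c_1)) \| < 1.
\]
So $E (g) (y)$ is invertible.
Since $g \precsim_B b$,
there is a finite sum $v = \sum_n v_n u^n$, with $v_n \in C$,
for which $v b v^*$ is so close to~$g$ that
\[
E (v b v^*) (y) = \sum_n v_n (y) \af^n (b) (y) v_n (y)^*
\]
is invertible as well.
This proves~(\ref{Cv_Inv}).
\end{proof}

In particular, whether $B$ is large
does not depend on the choice of the nonempty compact wandering set~$Y$.

\section{Open problems}\label{Sec_Qs}

Question~7.4 of~\cite{ABP} asks whether pseudoperiodicity can fail
for a simple unital C*-algebra.
Proposition~\ref{P_Conv} suggests two variants.

\begin{qst}\label{Q_Always}
Does condition~(\ref{Cv_Inv}) of Proposition~\ref{P_Conv}
hold for every system as in Convention~\ref{Cnv}?
\end{qst}

\begin{qst}\label{Q_Weaker}
Can that condition hold for an action
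which is not pseudoperiodically generated?
\end{qst}

\begin{thebibliography}{9}

\bibitem{AS}
R.~J.\ Archbold and J.~S.\ Spielberg,
{\emph{Topologically free actions and ideals in discrete
C*-dynamical systems}},
Proc.\ Edinburgh Math.\ Soc.\ (2) {\textbf{37}} (1994), 119--124.

\bibitem{ABMPS}
D.~Archey, J.~Buck, J.~Mohammadkarimi, N.~C.\ Phillips, and A.~Seth,
{\emph{Pureness of certain crossed product C*-algebras}},
arXiv:2604.10080.

\bibitem{ABP}
D.~Archey, J.~Buck, and N.~C.\ Phillips,
{\emph{The structure of crossed products by automorphisms of $C (X, D)$}},
arXiv:2009.12365.

\bibitem{ArPh}
D.~Archey and N.~C.\ Phillips,
{\emph{Permanence of stable rank one for centrally large subalgebras
and crossed products by minimal homeomorphisms}},
arXiv:1505.00725.

\bibitem{FPY}
X.~Fang, N.~C.\ Phillips, and J.~Yang,
{\emph{Large subalgebras of crossed products of $C (X)$-algebras}},
arXiv:2310.05617.

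\bibitem{KR}
E.~Kirchberg and M.~R{\o}rdam,
{\emph{Non-simple purely infinite C*-algebras}},
Amer.\ J.\ Math.\ {\textbf{122}} (2000), 637--666.

\bibitem{PhLg}
N.~C.\ Phillips,
{\emph{Large subalgebras}},
arXiv:1408.5546.

\bibitem{Pt}
I.~F.\ Putnam,
{\emph{The C*-algebras associated with minimal homeomorphisms
of the Cantor set}},
Pacific J.\ Math.\ {\textbf{136}} (1989), 329--353.

\end{thebibliography}

\end{document}
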